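\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,enumitem}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}
\usepackage[left=2.8cm,right=2.8cm,top=2.9cm,bottom=2.9cm]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S^{N-1}}
\newcommand{\E}{\mathcal E}
\newcommand{\pv}{\operatorname{p.v.}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[The Szeg\H{o}--Weinberger inequality for the regional fractional Laplacian]{The Szeg\H{o}--Weinberger inequality\\ for the regional fractional Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, among bounded sets of given measure in $\R^N$, balls are the only maximizers of the first nontrivial Neumann eigenvalue of the regional fractional Laplacian. Equivalently, they have the smallest constant in the fractional Poincar\'e--Wirtinger inequality. The result holds for all $s\in(0,1)$ and $N\ge2$, with a remainder which is quadratic in the Fraenkel asymmetry. The proof relies on a description of the first nontrivial eigenfunctions in the ball: they are antisymmetric, and the logarithm of their radial profile is a concave function of $\log|x|$.
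\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Fix $s\in(0,1)$ and $N\ge2$. Given a bounded Lipschitz domain $\Omega\subset\R^N$, we study the Neumann eigenvalue problem for the \emph{regional fractional Laplacian},
\begin{equation}\label{eq:problem}
(-\Delta)^s_\Omega u(x):=\pv\int_\Omega\frac{u(x)-u(y)}{|x-y|^{N+2s}}\,dy=\lambda\,u(x),\qquad x\in\Omega .
\end{equation}
The usual normalization constant is irrelevant here and is omitted. The energy of the problem is the Gagliardo form
\[
\E_\Omega(u):=\frac12\iint_{\Omega\times\Omega}\frac{|u(x)-u(y)|^2}{|x-y|^{N+2s}}\,dx\,dy ,
\]
and the Neumann condition means that both solutions and test functions range over the whole space $H^s(\Omega)=\{u\in L^2(\Omega)\,|\,\E_\Omega(u)<+\infty\}$. The spectrum is discrete, its lowest point is $0$, and the first nontrivial eigenvalue is
\begin{equation}\label{eq:mu1}
\mu_1(\Omega)=\inf\left\{\E_\Omega(u)\,\bigg|\,u\in H^s(\Omega),\ \int_\Omega u^2\,dx=1,\ \int_\Omega u\,dx=0\right\}.
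\end{equation}
We take \eqref{eq:mu1} as the definition of $\mu_1(\Omega)$ for any bounded measurable set of positive measure. Thus $1/\mu_1(\Omega)$ is the optimal constant in the Poincar\'e--Wirtinger inequality in $H^s(\Omega)$. In probabilistic terms, $\mu_1(\Omega)$ is the spectral gap of the reflected $2s$-stable process of Bogdan, Burdzy and Chen \cite{BBC}.

For the local Laplacian, the theorem of Szeg\H{o} \cite{Sz} and Weinberger \cite{We} says that balls maximize the first nontrivial Neumann eigenvalue under a volume constraint. A quantitative version is due to Brasco and Pratelli \cite{BrPr}. In the fractional setting there are two commonly used Neumann problems whose energy is built from the kernel $|x-y|^{-N-2s}$. One is \eqref{eq:problem}. The other one, introduced by Dipierro, Ros-Oton and Valdinoci \cite{DRV}, also takes into account the interaction of $\Omega$ with its complement. For the latter, Bobkov and Parini \cite{BP1} asked whether the first nontrivial eigenfunctions in a ball are antisymmetric, which is the first ingredient of Weinberger's argument, and proved this for $s$ close to $1$. They later showed in \cite{BP2} that the Szeg\H{o}--Weinberger inequality is false for that problem, for all $s$ and $N\ge2$: no bounded Lipschitz set is a maximizer.

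\medskip
It is then natural to ask whether the inequality survives in the other fractional model:
\begin{enumerate}
\item[$(\mathcal Q)$] Do balls maximize the eigenvalue \eqref{eq:mu1} among sets of given measure?
\end{enumerate}
We are not aware of an earlier answer for any $s\in(0,1)$ and $N\geq 2$. Symmetrization is known to be ill suited to $\E_\Omega$. For instance, Jin, Kriventsov and Xiong \cite{JKX} obtained the existence of a minimizer in a Faber--Krahn problem for the regional operator, but left its shape open.

In the local case, Weinberger tests with the components of the field $G(x)=g(|x|)x/|x|$, where $g$ is the radial profile of the eigenfunctions in the ball, continued by a constant. The energy of $G$ is the integral over $\Omega$ of a function of $|x|$, and the Bessel equation shows that this function is monotone. Neither step is available for \eqref{eq:problem}. The energy $\E_\Omega(G)$ is quadratic in the indicator function of $\Omega$, with a kernel which is not a function of $|x-y|$, so that the Riesz rearrangement inequality does not apply. Moreover, no formula or ordinary differential equation for $g$ is known.

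\medskip
Our main result gives an affirmative answer to $(\mathcal Q)$ in the full range of parameters. We denote by $B$ the unit ball centered at the origin, and by
\[
\mathcal A(\Omega):=\inf\left\{\frac{|\Omega\triangle B'|}{|\Omega|}\,\bigg|\,B'\text{ is a ball},\ |B'|=|\Omega|\right\}
\]
the Fraenkel asymmetry of $\Omega$.

\begin{thm}\label{thm:main1}
Let $N\ge2$ and $s\in(0,1)$. There exists $C=C(N,s)>0$ such that every bounded measurable set $\Omega\subset\R^N$ of positive measure satisfies
\[
|\Omega|^{\frac{2s}{N}}\mu_1(\Omega)\le|B|^{\frac{2s}{N}}\mu_1(B)-C\,\mathcal A(\Omega)^2 .
\]
In particular, balls maximize $\mu_1$ among such sets of given measure, and they are the only maximizers up to negligible sets.
\end{thm}

The information on the ball which replaces the Bessel equation is contained in our second result. Its first assertion settles, for the regional operator and for every $s$, the analog of the question raised in \cite{BP1}.

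\begin{thm}\label{thm:main2}
Let $N\ge2$ and $s\in(0,1)$. The eigenspace of $\mu_1(B)$ has dimension $N$ and is spanned by the functions $g(|x|)x_i/|x|$, $i=1,\dots,N$, where $g\in C^1([0,1])$ is positive in $(0,1]$ and satisfies $g(0)=g'(1)=0$. Moreover:
\begin{enumerate}[label={\rm(\roman*)}]
\item $g$ is strictly increasing and $g(r)/r$ is strictly decreasing;
\item $t\mapsto\log g(e^t)$ is concave in $(-\infty,0]$.
\end{enumerate}
\end{thm}

For the Dirichlet fractional Laplacian in a ball, the antisymmetry of second eigenfunctions was established in \cite{FFTW,BBDG}; see also \cite{KW} for more general operators.

Let us outline the proof of Theorem~\ref{thm:main1}. We use Weinberger's field $G$ and his choice of the origin, but we continue $g$ outside the ball by $r^{1-2s}$ when $s<1/2$. Each pair of points of $\Omega$ is then charged to the one which is farther from the origin:
\begin{equation}\label{eq:order}
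\E_\Omega(G)\le\int_\Omega\bigg(\int_{\{|y|<|x|\}}\frac{|G(x)-G(y)|^2}{|x-y|^{N+2s}}\,dy\bigg)dx .
\end{equation}
This bound is linear in the indicator function of $\Omega$, and it is an equality for every ball centered at the origin. It is in the spirit of the calibrations by foliations constructed for nonlocal perimeters by Cabr\'e \cite{Ca} and Pagliari \cite{Pa}. The problem is thereby reduced to comparing the values of a function of $|x|$ inside and outside $B$. This is the main difficulty, and we overcome it by means of Theorem~\ref{thm:main2}(ii) and, for $s<1/2$, of a one-dimensional integral inequality (Lemma~\ref{lem:key}).

\medskip
Section~\ref{sec:prelim} collects the regularity results we need and some properties of the spherical means of the kernel. Theorem~\ref{thm:main2} is proved in Section~\ref{sec:ball}, and Theorem~\ref{thm:main1} in Section~\ref{sec:max}.

\section{Notation and preliminaries}\label{sec:prelim}

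From now on we write $k(z)=|z|^{-N-2s}$, $L=(-\Delta)^s_B$, $\mu=\mu_1(B)$ and $B_r=rB$. For a function $\phi$ of one positive variable we set
\[
\dot\phi(r):=r\phi'(r).
\]
We will use the scaling law $\mu_1(t\Omega)=t^{-2s}\mu_1(\Omega)$, $t>0$.

\subsection{Regularity of eigenfunctions}

\begin{lem}\label{lem:reg}
Let $u\in H^s(B)$ be an eigenfunction of \eqref{eq:problem} in $B$ with eigenvalue $\lambda>0$. Then $u\in C^\infty(B)\cap C^{2s+\alpha}(\overline B)$ for some $\alpha>0$ with $1<2s+\alpha<2$. Moreover, $x\cdot\nabla u=0$ on $\partial B$, and $Lu=\lambda u$ at every point of $\overline B$.
\end{lem}

\begin{proof}
The fractional Sobolev inequality in $B$ (see \cite{DPV}) and Moser's iteration give $u\in L^\infty(B)$. By \cite[Theorem~1.1]{Fa}, weak Neumann solutions of $Lu=f$ with bounded $f$ are H\"older continuous in $\overline B$. Next, \cite[Theorem~1.1]{FR} provides $\alpha_s\in(0,1-s)$, with $2s+\alpha_s>1$, having the following property. If $0<\alpha<\alpha_s$, $2s+\alpha\ne1$, and $f\in C^\alpha(\overline B)$ has zero mean, then weak Neumann solutions of $Lu=f$ belong to $C^{2s+\alpha}(\overline B)$. If in addition $2s+\alpha>1$, their normal derivative vanishes, and the equation holds pointwise in $\overline B$ (see the comment following that theorem and \cite[Section~4]{FR}). We apply this result finitely many times with $f=\lambda u$. Finally, the extension of $u$ by zero solves in $B$ an equation $(-\Delta)^su=au$ with $a\in C^\infty(B)$, so that $u\in C^\infty(B)$ by interior regularity.
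\end{proof}

\subsection{Spherical means of the kernel}

For $r\ne\rho$ and $e\in\Sph$, let
\[
k_0(r,\rho):=\int_{\Sph}k(re-\rho\omega)\,d\omega,\qquad
k_1(r,\rho):=\int_{\Sph}k(re-\rho\omega)\,e\cdot\omega\,d\omega .
\]
These functions are independent of $e$, symmetric, and homogeneous of degree $-N-2s$. We abbreviate $k_i(r):=k_i(r,1)$. The Taylor coefficients at the origin of $\int_{\Sph} k(x-\omega)\,d\omega$ and $\int_{\Sph} k(x-\omega)\omega_1\,d\omega$ are found by iterating the identity $\Delta|x|^{-p}=p(p+2-N)|x|^{-p-2}$. This gives the classical expansions
\begin{equation}\label{eq:series}
k_0(r)=\sum_{n\ge0}a_nr^{2n},\qquad k_1(r)=\sum_{n\ge0}b_nr^{2n+1},\qquad 0\le r<1,
\end{equation}
where $a_0=|\Sph|$ and
\begin{equation}\label{eq:coeff}
b_n=\frac{N+2s+2n}{N+2n}\,a_n,\qquad a_{n+1}=\frac{n+1+s}{n+1}\,b_n .
\end{equation}
In particular $a_n=O(n^{2s})$, whence $k_0(r)\le C(1-r)^{-1-2s}$. We will need several properties of
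\[
m:=\frac{k_1}{k_0}\qquad\text{and}\qquad\ell:=\frac{\dot k_0}{k_0}.
\]

\begin{lem}\label{lem:m}
The following inequalities hold for $r\in(0,1)$:
\begin{enumerate}[label={\rm(\roman*)}]
\item $r<m<1$ and $m\le(1+\frac{2s}N)r$;
\item $2(1+s)r^2\le(1-r^2)\ell\le2(1+2s)r$ and $m-\dot m\le(m-r)\ell$;
\item $(1-r^2)\dot m\le(1+2s)\,r\,(1-m^2)$;
\item $0<\dfrac{\log m}{\log r}\le\dfrac{\dot m}{m}\le1$.
\end{enumerate}
\end{lem}

\begin{proof}
Clearly $m<1$. The ratios $b_n/a_n$ decrease from $1+2s/N$ to $1$. Hence the quotient of power series $m(r)/r$ is decreasing, with values in $(1,1+2s/N]$. This proves (i) and the first and last inequalities in (iv).

The relations \eqref{eq:coeff} are equivalent to
\[
\dot k_1+(N-1)k_1=r\big(\dot k_0+(N+2s)k_0\big),\qquad \dot k_0=r\big(\dot k_1+(1+2s)k_1\big).
\]
Dividing the first equation by $k_0$, and eliminating $\dot k_1$ from the second, we get
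\begin{equation}\label{eq:ml}
m-\dot m=(m-r)(\ell+N)-2sr,\qquad(1-r^2)\ell=(N+2s)r^2-(N-2-2s)rm .
\end{equation}
Together with (i), these formulas give the two upper bounds in (ii). The lower bound follows from
\[
(1-r^2)\dot k_0-2(1+s)r^2k_0=\sum_{n\ge0}2(n+1+s)(b_n-a_n)r^{2n+2}\ge0 .
\]
Eliminating $\ell$ from \eqref{eq:ml}, we arrive at the Riccati equation
\begin{equation}\label{eq:riccati}
(1-r^2)\dot m=(1+2s)\,r\,(1-m^2)-(N-1)(m-r)(1-rm),
\end{equation}
which implies (iii).

It remains to prove the middle inequality in (iv). Fix $r_0\in(0,1)$, let $\beta=\log m(r_0)/\log r_0\in(0,1)$, and put $y(r)=m(r)-r^\beta$. We have to show that $\dot y(r_0)\ge0$. At any zero $r=e^{-z}$ of $y$, equation \eqref{eq:riccati} becomes
\[
\frac{(1-r^2)\,\dot y}{2rm\sinh\beta z}
=1+2s-\beta\,\frac{\sinh z}{\sinh\beta z}-(N-1)\int_\beta^1\frac{z\sinh bz}{\sinh\beta z}\,db .
\]
The right-hand side is a decreasing function of $z$, that is, an increasing function of $r$. By (i), $y$ is negative near the origin, so $\dot y\ge0$ at its first positive zero. Consequently, $\dot y\geq0$ at all zeros of $y$ in $(0,1)$, and in particular at $r_0$.
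\end{proof}

\subsection{Separation of variables}

For $\beta\in[0,1]$ and $r,\rho\in(0,1]$, $r\neq\rho$, we define the kernel $\kappa_\beta(r,\rho):=(\rho/r)^\beta k_1(r,\rho)\rho^{N-1}$. By \eqref{eq:series},
\begin{equation}\label{eq:kappa}
\kappa_\beta(r,\rho)=\rho^{-1-2s}\cdot
\begin{cases}
\sum_n b_n(r/\rho)^{2n+1-\beta}&\text{if }r<\rho,\\[1mm]
\sum_n b_n(\rho/r)^{2n+1+\beta+N+2s}&\text{if }r>\rho.
\end{cases}
\end{equation}
Thus $\kappa_\beta(\cdot,\rho)$ is positive, increasing for $r<\rho$, and decreasing for $r>\rho$. Let
\[
T_\beta w(r):=\pv\int_0^1\big(w(r)-w(\rho)\big)\kappa_\beta(r,\rho)\,d\rho,\qquad
Q_\beta(r):=\pv\int_0^1\big(k_0(r,\rho)\rho^{N-1}-\kappa_\beta(r,\rho)\big)d\rho .
\]
If $u(x)=r^\beta w(r)\,x_1/r$, $r=|x|$, is bounded in $B$ and smooth in $B\setminus\{0\}$, then integration in polar coordinates gives
\begin{equation}\label{eq:sep}
Lu(x)=r^\beta\big(T_\beta w+Q_\beta w\big)(r)\,\frac{x_1}{r},\qquad0<r<1 .
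\end{equation}
Here we used that, for a smooth function, the principal value may be computed by removing a thin spherical shell instead of a small ball.

The substitution $\rho=r\tau$ yields
\[
r^{2s}Q_\beta(r)=\pv\int_0^{1/r}\big(k_0(1,\tau)-\tau^\beta k_1(1,\tau)\big)\tau^{N-1}d\tau ,
\]
and therefore
\begin{equation}\label{eq:Qder}
r\frac{d}{dr}\big(r^{2s}Q_\beta(r)\big)=r^{2s}\big(r^{-\beta}k_1(r)-k_0(r)\big),\qquad 0<r<1.
\end{equation}
For $\beta=0$, the last integral has a positive integrand and converges also for $r=1$, because $2\tau(1-e\cdot\omega)\le|e-\tau\omega|^2$. For $\beta=1$, the identity $Lx_1=Q_1(|x|)x_1$ shows that $Q_1$ is bounded near the origin, so \eqref{eq:Qder} gives $Q_1(r)=\sum_n\frac{b_n-a_n}{2n+2s}r^{2n}$. We conclude that
\begin{equation}\label{eq:Qmon}
Q_0\text{ is strictly decreasing in }(0,1],\qquad Q_1\text{ is strictly increasing in }[0,1).
\end{equation}

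We also need the operator $T_1$ at the origin. By \eqref{eq:coeff}, the sequence $\{b_n\}$ is proportional to the sequence $\{a_n\}$ corresponding to dimension $N+2$. Hence $T_1$ is a positive multiple of the regional fractional Laplacian of the unit ball of $\R^{N+2}$, acting on radial functions. This is a form of Bochner's relation, cf.\ \cite{DKK}. In particular, if $w$ is bounded, smooth and even in $(-1,1)$, then $T_1w$ is continuous at $r=0$, where it is given by the same formula with $\kappa_1(0,\rho)=b_0\rho^{-1-2s}$.

Suppose now that $u=g(r)x_1/r$ is an eigenfunction with eigenvalue $\lambda$. By Lemma~\ref{lem:reg}, $g(r)=u(re_1)$ extends to a smooth odd function in $(-1,1)$. Moreover $g\in C^1([0,1])$ and $g'(1)=0$. Since $\nabla u(e_1)=0$, the integral $Lu(e_1)$ is absolutely convergent. Therefore $w=g/r^\beta$ satisfies
\begin{equation}\label{eq:profile}
T_\beta w+Q_\beta w=\lambda w\quad\text{in }(0,1),\qquad\text{also at }r=0\text{ if }\beta=1,\text{ and at }r=1\text{ if }\beta=0 .
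\end{equation}

\section{First nontrivial eigenfunctions in the ball}\label{sec:ball}

In this section we prove Theorem~\ref{thm:main2}. Let $\lambda_*>0$ be the minimum of $\E_B(u)/\|u\|^2_{L^2(B)}$ over the nonzero functions $u\in H^s(B)$ which are odd in $x_1$. Odd and even functions are orthogonal for both quadratic forms, so the minimizers are eigenfunctions. The first lemma is a standard reflection argument.

\begin{lem}\label{lem:odd}
The minimizer for $\lambda_*$ is unique up to a factor. It has the form $g(|x|)x_1/|x|$, where $h(r):=g(r)/r$ is positive in $[0,1]$.
\end{lem}

\begin{proof}
Let $B^+=B\cap\{x_1>0\}$, and let $\bar y$ denote the reflection of $y$ across $\{x_1=0\}$. If $u$ is odd in $x_1$, then replacing $u$ with $|u|\operatorname{sgn}x_1$ lowers the energy by
\[
2\iint_{B^+\times B^+}\big(|u(x)u(y)|-u(x)u(y)\big)\big(k(x-y)-k(x-\bar y)\big)\,dx\,dy .
\]
Since $k(x-y)>k(x-\bar y)$, no minimizer changes sign in $B^+$. A two-dimensional space of minimizers would contain a nonzero function with zero mean in $B^+$, so uniqueness follows.

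Let $u$ be a minimizer with $u\ge0$ in $B^+$. Averaging with respect to the normalized Haar measure of $O(N)$, we obtain the function
\[
\int_{O(N)}(Re_1\cdot e_1)\,u(Rx)\,dR=g(|x|)\frac{x_1}{|x|},\qquad
g(r)=\frac1{|\Sph|}\int_{\Sph}u(r\omega)\,\omega_1\,d\omega .
\]
Here $g\ge0$ and $g\not\equiv0$. Being an average of eigenfunctions with eigenvalue $\lambda_*$, this function is again a minimizer. If $h$ vanished at some $r_0\in[0,1)$, then \eqref{eq:profile} with $\beta=1$ would give $\int_0^1h(\rho)\kappa_1(r_0,\rho)\,d\rho=0$, which is impossible. In the same way, \eqref{eq:profile} with $\beta=0$ excludes $g(1)=0$.
\end{proof}

The letters $g$ and $h$ keep this meaning in the rest of the paper, with the normalization $g(1)=1$. To rule out radial eigenfunctions we consider their partial derivatives, as is done in \cite{FFTW} for the Dirichlet problem.

\begin{lem}\label{lem:radial}
If $u$ is a radial eigenfunction in $B$ with eigenvalue $\lambda>0$, then $\lambda>\lambda_*$.
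\end{lem}

\begin{proof}
We write $Lu(x)=\pv\int_{B-x}(u(x)-u(x+z))k(z)\,dz$ and differentiate, which is allowed by Lemma~\ref{lem:reg}. This gives
\[
L(\partial_1u)(x)=\lambda\,\partial_1u(x)+\int_{\partial B}\big(u(x)-u(y)\big)k(x-y)\,y_1\,dS(y),\qquad x\in B .
\]
We have $\partial_1u=x_1q(|x|)$, where $q$ is smooth and even in $(-1,1)$, continuous in $[0,1]$, and $q(1)=0$. By \eqref{eq:sep},
\[
T_1q+Q_1q=\lambda q-\frac{k_1(r)}r\int_r^1\rho\,q(\rho)\,d\rho\qquad\text{in }[0,1),
\]
where $k_1(r)/r$ stands for $b_0$ at $r=0$. Since $q\not\equiv0$, we may multiply $u$ by a constant so that $\max_{[0,1]}q/h=1$. The maximum is attained at some $r_0\in[0,1)$. Subtracting the equations for $h$ and $q$ at this point, we find
\[
(\lambda-\lambda_*)h(r_0)=\int_0^1(h-q)(\rho)\,\kappa_1(r_0,\rho)\,d\rho+\frac{k_1(r_0)}{r_0}\int_{r_0}^1\rho\,q(\rho)\,d\rho .
\]
By \eqref{eq:kappa}, $\kappa_1(r_0,\rho)\ge\rho\,k_1(r_0)/r_0$ for $r_0<\rho<1$. As $h-q\geq0$, the right-hand side is at least $\frac{k_1(r_0)}{r_0}\int_{r_0}^1\rho\,h(\rho)\,d\rho>0$.
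\end{proof}

\begin{prop}\label{prop:eigenspace}
We have $\mu=\lambda_*$, and the eigenspace of $\mu$ is spanned by the components of $G(x):=g(|x|)x/|x|$.
\end{prop}

\begin{proof}
For $e\in\Sph$, let $\sigma_e$ be the reflection across $e^\perp$. Since $\mu\le\lambda_*$, Lemma~\ref{lem:radial} shows that no eigenfunction $u$ associated to $\mu$ is radial. Hence $u-u\circ\sigma_e\not\equiv0$ for some $e$, and so $\mu=\lambda_*$. Assume that $u$ is orthogonal to the components of $G$. For each $e$, the function $u-u\circ\sigma_e$ is orthogonal to $e\cdot G$, and it is a multiple of $e\cdot G$ by Lemma~\ref{lem:odd}. Thus it vanishes for all $e$, which means that $u$ is radial, a contradiction.
\end{proof}

\begin{prop}\label{prop:monotone}
The function $g$ is strictly increasing and $h$ is strictly decreasing in $[0,1]$.
\end{prop}

\begin{proof}
We begin with a comparison. Let $r_1<r_2$, and let $w$ be a positive function such that
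\begin{equation}\label{eq:twopoint}
w\le w(r_1)\ \text{ in }(0,r_2],\qquad w\ge w(r_2)\ \text{ in }[r_1,1].
\end{equation}
Then, for all $\rho\ne r_1,r_2$,
\begin{equation}\label{eq:twopoint2}
\Big(1-\frac{w(\rho)}{w(r_1)}\Big)\kappa_\beta(r_1,\rho)\ge\Big(1-\frac{w(\rho)}{w(r_2)}\Big)\kappa_\beta(r_2,\rho).
\end{equation}
Indeed, the first bracket is never smaller than the second one. For $\rho<r_1$, the first bracket is nonnegative and $\kappa_\beta(r_1,\rho)\ge\kappa_\beta(r_2,\rho)$. For $\rho>r_2$, the second bracket is nonpositive and $\kappa_\beta(r_2,\rho)\ge\kappa_\beta(r_1,\rho)$. For $r_1<\rho<r_2$, the left-hand side is nonnegative and the right-hand side is nonpositive. Likewise, if both inequalities in \eqref{eq:twopoint} are reversed, then so is \eqref{eq:twopoint2}.

Suppose that $g$ is not strictly increasing. Then $g(r_1)/g(r_2)$ attains its maximum over $0<r_1<r_2\le1$, and the maximum is at least $1$. To see this, note that $g(0)=0$ and that $g(r_1)/g(r_2)\le h(r_1)/h(r_2)\to1$ as $r_2\to0$. At a maximizing pair, $w=g$ satisfies \eqref{eq:twopoint}. Integrating \eqref{eq:twopoint2} and using \eqref{eq:profile} with $\beta=0$, we get $\mu-Q_0(r_1)\ge\mu-Q_0(r_2)$. This contradicts \eqref{eq:Qmon}.

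If $h$ is not strictly decreasing, we maximize $h(r_2)/h(r_1)$ over $0\le r_1<r_2\le1$. At a maximizing pair, $w=h$ satisfies the reversed inequalities \eqref{eq:twopoint}, and $r_2<1$ because $h'(1)=-1$. Now \eqref{eq:profile} with $\beta=1$ gives $\mu-Q_1(r_1)\le\mu-Q_1(r_2)$, again contradicting \eqref{eq:Qmon}.
\end{proof}

We turn to the concavity property. As in the envelope method for local equations \cite{ALL}, we show that a supporting line cannot touch the graph at two points without touching it in between. The point specific to our problem is that, in the variable $\log r$, the kernel is a sum of exponentials with positive coefficients, so that derivatives can be put on the kernel.

\begin{lem}\label{lem:interval}
For every $\beta\in(0,1)$, the set $Z_\beta$ of maximum points of $g(r)/r^\beta$ in $[0,1]$ is a closed interval, possibly a single point, contained in $(0,1)$.
\end{lem}

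\begin{proof}
Let $w$ be the multiple of $g(r)/r^\beta$ whose maximum is $1$. Since $w(0)=0$ and $w'(1)<0$, we have $Z_\beta\subset(0,1)$. Suppose, by contradiction, that there are $r_1<r_2$ such that $w(r_1)=w(r_2)=1$ and $w<1$ in $(r_1,r_2)$. Put $U=(0,r_1)\cup(r_2,1)$ and
\[
S(r):=Q_\beta(r)-\mu+\int_U\big(1-w(\rho)\big)\kappa_\beta(r,\rho)\,d\rho,\qquad r\in[r_1,r_2].
\]
This function is smooth in $(r_1,r_2)$. It is continuous in $[r_1,r_2]$, because $1-w$ vanishes to second order at $r_1$ and $r_2$ and $\kappa_\beta(r,\rho)\le C|r-\rho|^{-1-2s}$.

\smallskip
\textbf{Step 1: $r^{2s}S$ has an interior maximum.} Dividing \eqref{eq:profile} by $w$, we have
\begin{equation}\label{eq:divided}
Q_\beta(r)-\mu+\pv\int_0^1\Big(1-\frac{w(\rho)}{w(r)}\Big)\kappa_\beta(r,\rho)\,d\rho=0 .
\end{equation}
For $i=1,2$ this gives $S(r_i)=-\int_{r_1}^{r_2}(1-w(\rho))\kappa_\beta(r_i,\rho)\,d\rho<0$. On the other hand, let $r_0$ be a minimum point of $w$ in $[r_1,r_2]$. For $r=r_0$, the bracket in \eqref{eq:divided} is nonpositive in $(r_1,r_2)$ and smaller than $1-w(\rho)$ in $U$. Hence $S(r_0)>0$. Therefore the function $\Sigma(r):=r^{2s}S(r)$ attains its maximum at some point $r\in(r_1,r_2)$, which we fix from now on. Writing $D=r\,\partial_r$, we have $D\Sigma=0$ and $D^2\Sigma\le0$ at this point.

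\smallskip
\textbf{Step 2: a differential inequality for the kernel.} Let $\gamma_0:=\dot k_1(r)/k_1(r)-\beta$, which is positive since $\dot k_1>k_1$. We claim that, for every constant $\gamma\in[0,\gamma_0]$ and every $\rho\in U$,
\begin{equation}\label{eq:kerineq}
(D-2s-\gamma)\,D\big(r^{2s}\kappa_\beta(r,\rho)\big)\ge0 .
\end{equation}
For $\rho<r$ this is clear, since by \eqref{eq:kappa} the function $r^{2s}\kappa_\beta(r,\rho)$ is a sum of negative powers of $r$ with positive coefficients. For $\rho>r$ we have $r^{2s}\kappa_\beta(r,\rho)=\rho^{-1}\chi(r/\rho)$, where $\chi(x)=x^{2s-\beta}k_1(x)$ is a sum of positive powers of $x$ with positive coefficients. The Cauchy--Schwarz inequality gives $\dot\chi^2\le\chi\ddot\chi$, so that $\dot\chi/\chi$ is nondecreasing and
\[
\frac{\ddot\chi}{\dot\chi}\Big(\frac r\rho\Big)\ge\frac{\dot\chi}{\chi}\Big(\frac r\rho\Big)\ge\frac{\dot\chi}{\chi}(r)=2s+\gamma_0 .
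\]
This proves \eqref{eq:kerineq}. Set $\Xi(r):=r^{-\beta}k_1(r)-k_0(r)$. From Step 1, \eqref{eq:Qder}, \eqref{eq:kerineq} and $1-w\geq0$, we obtain
\begin{equation}\label{eq:contr}
0\ge(D-2s-\gamma)D\Sigma\ge r^{2s}\big(\dot\Xi-\gamma\,\Xi+2s\mu\gamma\big)\qquad\text{for all }\gamma\in[0,\gamma_0].
\end{equation}

\smallskip
\textbf{Step 3: choice of $\gamma$.} Let $\beta_*:=\log m(r)/\log r\in(0,1)$. By Lemma~\ref{lem:m}(iv), $\dot m/m\ge\beta_*$ at the point $r$.

If $\beta\le\beta_*$, we take $\gamma=\gamma_0>0$. Then
\[
\dot\Xi-\gamma_0\,\Xi=\gamma_0k_0-\dot k_0=k_0\Big(\frac{\dot m}m-\beta\Big)\ge0,
\]
and \eqref{eq:contr} fails.

If $\beta>\beta_*$, we take $\gamma=0$. We have $\dot\Xi=F(\beta)-\dot k_0$, where $F(b):=r^{-b}(\dot k_1-bk_1)$ is a positive, strictly log-concave function of $b\in[0,1]$. Since $r^{\beta_*}=m$ and $b_n>a_n$,
\[
F(\beta_*)=\dot k_0+k_0\Big(\frac{\dot m}m-\beta_*\Big)\ge\dot k_0,\qquad F(1)=\sum_n2nb_nr^{2n}>\dot k_0 .
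\]
Thus $F(\beta)>\dot k_0$, and \eqref{eq:contr} fails again.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main2}]
In view of Lemma~\ref{lem:odd} and Propositions~\ref{prop:eigenspace} and \ref{prop:monotone}, only (ii) remains to be proved. By the strict monotonicity of $g$ and $h$, the sets $Z_\beta$ converge to $\{1\}$ as $\beta\to0$, and to $\{0\}$ as $\beta\to1$. Fix $r_0\in(0,1)$. The sets
\[
\{\beta\in(0,1)\,|\,Z_\beta\cap(0,r_0]\ne\emptyset\}\quad\text{and}\quad\{\beta\in(0,1)\,|\,Z_\beta\cap[r_0,1)\ne\emptyset\}
\]
are nonempty and relatively closed, and they cover $(0,1)$. Hence they have a common element $\beta$, and $r_0\in Z_\beta$ by Lemma~\ref{lem:interval}. This means that the graph of $t\mapsto\log g(e^t)$ lies below a line of slope $\beta$ and touches it at $t=\log r_0$. As $r_0$ is arbitrary, the function is concave.
\end{proof}

\section{Maximality of the ball}\label{sec:max}

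This section contains the proof of Theorem~\ref{thm:main1}. We extend the profile to $[0,+\infty)$ by
\[
g(r):=r^c\quad\text{for }r>1,\qquad\text{where }c:=\max\{1-2s,0\},
\]
and we set $G(x)=g(|x|)x/|x|$ in $\R^N$. Let $\eta:=\dot g/g$. By Theorem~\ref{thm:main2},
\begin{equation}\label{eq:eta}
0\le\eta\le1,\qquad\eta\text{ is nonincreasing in }(0,1),\qquad\eta=c\text{ in }(1,+\infty).
\end{equation}
In particular, $G$ is Lipschitz continuous. We introduce the radial function
\[
V(r):=\int_{B_r}|G(x)-G(y)|^2k(x-y)\,dy-\mu\,g(r)^2,\qquad r=|x|>0 .
\]
In the double integral $\E_\Omega(G)=\sum_i\E_\Omega(G_i)$, the regions $\{|y|<|x|\}$ and $\{|y|>|x|\}$ give the same contribution. This proves \eqref{eq:order}, which now reads
\begin{equation}\label{eq:V}
\E_\Omega(G)-\mu\int_\Omega|G|^2\,dx\le\int_\Omega V(|x|)\,dx,\qquad\text{with equality if }\Omega=B_r .
\end{equation}
In particular, by Proposition~\ref{prop:eigenspace},
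\begin{equation}\label{eq:Vzero}
\int_BV(|x|)\,dx=0 .
\end{equation}

To study $V$, we rescale $B_r$ to $B$. For functions of $\rho\in(0,1)$ we write
\[
\la\phi\ra:=\int_0^1\phi(\rho)\,k_0(\rho)\,\rho^{N-1}d\rho .
\]
The quantities $\la(1-\rho)^2\ra$ and $\la1-m\ra$ are finite, and so is $\la1-\rho\ra$ when $s<1/2$. Given a Lipschitz function $f$ on $[0,1]$ with $f(1)=1$, we define
\begin{equation}\label{eq:J}
J(f):=\la1-2mf+f^2\ra=\la(1-f)^2\ra+2\la(1-m)f\ra=\la(f-m)^2\ra+\la1-m^2\ra .
\end{equation}
Polar coordinates give
\begin{equation}\label{eq:VJ}
V(r)=g(r)^2\big(r^{-2s}J(f_r)-\mu\big),\qquad\text{where }f_r(\rho):=\frac{g(r\rho)}{g(r)} .
\end{equation}
By \eqref{eq:eta} we have $\rho\le f_r(\rho)\le1$, so $V$ is continuous in $(0,+\infty)$ by dominated convergence. Integrating the identity
\begin{equation}\label{eq:fr}
r\,\partial_rf_r(\rho)=\big(\eta(r\rho)-\eta(r)\big)f_r(\rho)=\dot f_r(\rho)-\eta(r)f_r(\rho)
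\end{equation}
with respect to $r$ and using \eqref{eq:eta}, we also obtain
\begin{equation}\label{eq:frf1}
rf_1\le f_r\le f_1\qquad\text{for }0<r<1 .
\end{equation}

We need two auxiliary results.

\begin{lem}\label{lem:boundary}
We have $\la1-mf_1\ra=\mu$ and $V(1)=J(f_1)-\mu<0$.
\end{lem}

\begin{proof}
The first identity is \eqref{eq:profile} with $\beta=0$ at $r=1$. For $r<1$, the components of $G$ have zero mean in $B_r$, and $\mu_1(B_r)=r^{-2s}\mu$. Hence \eqref{eq:V} and \eqref{eq:Vzero} give
\[
\int_{B\setminus B_r}V(|x|)\,dx=-\int_{B_r}V(|x|)\,dx\le-\mu\,(r^{-2s}-1)\int_{B_r}|G|^2\,dx .
\]
We divide by $1-r$ and let $r\to1^-$.
\end{proof}

\begin{lem}\label{lem:key}
Let $s<1/2$, so that $c=1-2s$. Every Lipschitz function $f$ on $[0,1]$ with $f(1)=1$ satisfies
\[
\big\la(\dot f-cf)(f-m)\big\ra\le s\,J(f).
\]
\end{lem}

\begin{proof}
Put $w=f-m$. By Lemma~\ref{lem:m}, $w$ is Lipschitz continuous and $w(1)=0$. Since $\rho^Nk_0w^2$ vanishes at both endpoints, integration by parts gives $\la w\dot w\ra=-\frac12\la(N+\ell)w^2\ra$. Therefore
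\[
\big\la(\dot f-cf)(f-m)\big\ra-s\la w^2\ra=\Big\la(\dot m-cm)\,w-\Big(\frac{N+\ell}2+1-s\Big)w^2\Big\ra .
\]
By Lemma~\ref{lem:m}(ii) and the inequality $\frac N2+1-s\ge1+s$, we have $\frac{N+\ell}2+1-s\ge\frac{1+s}{1-\rho^2}$. We maximize the integrand with respect to $w$ and recall the last expression in \eqref{eq:J}. It then suffices to prove that
\begin{equation}\label{eq:suff}
\big\la(1-\rho^2)(\dot m-cm)^2\big\ra\le4s(1+s)\la1-m^2\ra .
\end{equation}

For $q\in[0,1]$, convexity gives $(q-c)^2\le(1-c)^2q+c^2(1-q)$. We take $q=\dot m/m$, which is allowed by Lemma~\ref{lem:m}(iv). As $m<1$, we get $(\dot m-cm)^2\le4s^2\dot m+c^2(m-\dot m)$. By Lemma~\ref{lem:m}(ii) and (iii), it follows that
\begin{equation}\label{eq:pointwise}
(1-\rho^2)(\dot m-cm)^2\le4s^2(1+2s)(1-m^2)+2c^2(1+2s)\,\rho\,(m-\rho).
\end{equation}

To integrate the last term, fix $e\in\Sph$ and write the points of $B$ as $y=e-t\omega$, where $\omega\in\Sph$ and $0<t<\Lambda:=2e\cdot\omega$. Then $y\cdot(e-y)=t\Lambda/2-t^2$, and
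\[
\int_0^\Lambda\Big(\frac{t\Lambda}2-t^2\Big)\frac{dt}{t^{1+2s}}=\frac s{1-2s}\int_0^\Lambda t^2\,\frac{dt}{t^{1+2s}} .
\]
Integrating with respect to $\omega$, we obtain
\begin{equation}\label{eq:chord}
\la\rho(m-\rho)\ra=\int_By\cdot(e-y)\,k(e-y)\,dy=\frac sc\int_B|e-y|^2k(e-y)\,dy=\frac sc\,\big\la(m-\rho)^2+1-m^2\big\ra .
\end{equation}
Lemma~\ref{lem:m}(iii) gives $\frac{m'}{1-m^2}\le\frac2{1-\rho^2}$, and $m(0)=0$. Hence $m\le\frac{2\rho}{1+\rho^2}$, and consequently
\[
(m-\rho)^2\le\Big(\frac{1-\rho^2}{1+\rho^2}\Big)^2\le1-m^2 .
\]
Thus \eqref{eq:chord} yields $c\,\la\rho(m-\rho)\ra\le2s\la1-m^2\ra$. Inserting this into \eqref{eq:pointwise}, we conclude that
\[
\big\la(1-\rho^2)(\dot m-cm)^2\big\ra\le4s(1+2s)(s+c)\la1-m^2\ra=4s(1+s-2s^2)\la1-m^2\ra ,
\]
which implies \eqref{eq:suff}.
\end{proof}

The following proposition is the substitute for Weinberger's monotonicity lemma.

\begin{prop}\label{prop:V}
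There exists $\theta=\theta(N,s)>0$ such that
\[
V(r)\ge V(1)\quad\text{for }0<r<1,\qquad V(r)\le V(1)-\theta\,g(r)^2\Big(1-\frac1r\Big)\quad\text{for }r>1 .
\]
\end{prop}

\begin{proof}
Write $j(r):=J(f_r)$. For the first inequality it is enough to show that
\begin{equation}\label{eq:inside}
r^{-2s}j(r)\ge j(1)\qquad\text{for }0<r<1 .
\end{equation}
Indeed, \eqref{eq:VJ} then gives $V(r)\ge g(r)^2V(1)\ge V(1)$, because $g(r)\le1$ and $V(1)<0$.

\smallskip
\textbf{The case $s\ge1/2$.} We use the second expression for $J$ in \eqref{eq:J}. For $r<1$, \eqref{eq:frf1} gives
\[
j(r)\ge\la(1-f_1)^2\ra+2r\la(1-m)f_1\ra\ge r\,j(1)\ge r^{2s}j(1),
\]
which is \eqref{eq:inside}. For $r>1$ we have $g(r)=1$, and $f_1\le f_r\le\min\{1,rf_1\}$ by \eqref{eq:eta}. Hence
\[
V(r)\le\frac{j(r)}r-\mu\le\frac1r\la(1-f_1)^2\ra+2\la(1-m)f_1\ra-\mu=V(1)-\la(1-f_1)^2\ra\Big(1-\frac1r\Big),
\]
and we take $\theta=\la(1-f_1)^2\ra>0$.

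\smallskip
\textbf{The case $s<1/2$.} We have $|f_r-m|\le1-\rho$ and $\la1-\rho\ra<+\infty$. By \eqref{eq:fr}, the function $j$ is therefore locally Lipschitz in $(0,+\infty)$, and for a.e.\ $r$
\begin{equation}\label{eq:jder}
\frac r2\,j'(r)=\big\la(\eta(r\rho)-\eta(r))\,f_r\,(f_r-m)\big\ra=\big\la(\dot f_r-\eta(r)f_r)(f_r-m)\big\ra .
\end{equation}

For $r>1$ we have $\eta(r)=c$, so Lemma~\ref{lem:key} gives $rj'\le2sj$. Thus $r^{-2s}j(r)\le j(1)$, and
\[
V(r)\le g(r)^2V(1)=V(1)-|V(1)|\,g(r)^2(1-r^{-2c}).
\]
Since $1-r^{-2c}\ge1-r^{-c}\ge c\,(1-1/r)$, the second inequality holds with $\theta=c\,|V(1)|$.

Next we claim that
\begin{equation}\label{eq:claim}
rj'(r)\le2sj(r)\qquad\text{for a.e.\ }r\in(0,1)\text{ such that }j(r)\le\mu .
\end{equation}
If $\eta(r)\ge c$, then $0\le\eta(r\rho)-\eta(r)\le1-c=2s$ by \eqref{eq:eta}. Since $f_r-m\le1-m$, the first formula in \eqref{eq:jder} gives
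\[
\frac r2\,j'(r)\le2s\la(1-m)f_r\ra\le s\,j(r).
\]
If $\eta(r)<c$, then the second formula in \eqref{eq:jder} and Lemma~\ref{lem:key} give
\[
\frac r2\,j'(r)\le s\,j(r)+(c-\eta(r))\la f_r(f_r-m)\ra .
\]
The last term is nonpositive because, by \eqref{eq:frf1} and Lemma~\ref{lem:boundary},
\[
\la f_r(f_r-m)\ra=j(r)-\la1-mf_r\ra\le j(r)-\la1-mf_1\ra=j(r)-\mu\le0 .
\]
This proves \eqref{eq:claim}.

Suppose now that \eqref{eq:inside} fails at some $r_0<1$. Let $r_1\in(r_0,1]$ be the first point after $r_0$ at which $r^{-2s}j(r)=j(1)$. In $(r_0,r_1)$ we have $j(r)<j(1)<\mu$, so $r^{-2s}j(r)$ is nonincreasing there by \eqref{eq:claim}. This is impossible, since its value at $r_0$ is smaller than its value at $r_1$.
\end{proof}

With Proposition~\ref{prop:V} at hand, we can conclude along the lines of \cite{We} and \cite{BrPr}.

\begin{proof}[Proof of Theorem~\ref{thm:main1}]
By scaling we may assume that $|\Omega|=|B|$. Let $\Gamma(r)=\int_0^rg(t)\,dt$. The function $p\mapsto\int_\Omega\Gamma(|x-p|)\,dx$ is of class $C^1$ and coercive in $\R^N$, so it has a minimum point. After a translation we may assume that this point is the origin, and then $\int_\Omega G\,dx=0$. The components of $G$ are Lipschitz continuous, hence they belong to $H^s(\Omega)$. Using them as test functions in \eqref{eq:mu1} and summing, we get $\mu_1(\Omega)\int_\Omega|G|^2\,dx\le\E_\Omega(G)$. Combining this with \eqref{eq:V} and \eqref{eq:Vzero}, we find
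\[
\big(\mu_1(\Omega)-\mu\big)\int_\Omega|G|^2\,dx\le\int_{\Omega\setminus B}V(|x|)\,dx-\int_{B\setminus\Omega}V(|x|)\,dx .
\]
Since $|\Omega\setminus B|=|B\setminus\Omega|$, Proposition~\ref{prop:V} yields
\begin{equation}\label{eq:final}
\big(\mu-\mu_1(\Omega)\big)\int_\Omega|G|^2\,dx\ge\theta\,Y,\qquad Y:=\int_{\Omega\setminus B}|G|^2\Big(1-\frac1{|x|}\Big)dx .
\end{equation}
This already shows that $\mu_1(\Omega)\le\mu$, with strict inequality unless $|\Omega\triangle B|=0$.

To obtain the remainder, observe that $|G|\le2$ in $B_2$ and $1-1/|x|\ge1/2$ outside $B_2$. Hence $\int_\Omega|G|^2\,dx\le4|B|+2Y$, and \eqref{eq:final} gives
\[
\mu-\mu_1(\Omega)\ge\frac{\theta\,Y}{4|B|+2Y}.
\]
Let $\delta:=|\Omega\setminus B|/|B|\in[0,1]$, so that $\mathcal A(\Omega)\le2\delta$, and let $R=(1+\delta)^{1/N}$. Since $|G|\ge1$ outside $B$, the function $1-1/|x|$ is radially increasing, and $|B_R\setminus B|=|\Omega\setminus B|$, we have
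\[
Y\ge\int_{B_R\setminus B}\Big(1-\frac1{|x|}\Big)dx\ge C_N\,\delta^2
\]
for some $C_N>0$ depending only on $N$. As $Y\mapsto Y/(4|B|+2Y)$ is increasing, we conclude that
\[
\mu-\mu_1(\Omega)\ge\frac{\theta\,C_N}{4|B|+2C_N}\,\delta^2\ge\frac{\theta\,C_N}{16|B|+8C_N}\,\mathcal A(\Omega)^2 .\qedhere
\]
\end{proof}

\end{document}
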